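\documentclass[a4paper,12pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Cb}{\overline C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\Tot}{Tot}

\tikzset{st/.style={red,very thick},
  ov/.style={preaction={draw=white,line width=5pt},red,very thick}}
\newcommand{\pict}[1]{\begin{tikzpicture}[baseline=-.5ex,scale=.9]#1\end{tikzpicture}}
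\newcommand{\disk}[2]{\pict{#1
  \draw[gray,dashed] (0,0) circle (1);
  \foreach \ang/\num in {120/1,60/2,0/3,-60/4,-120/5,180/6}
    {\node at (\ang:1.22) {\scriptsize\num};}
  \node at (0,-1.7) {$#2$};}}
\newcommand{\legs}{\draw[st] (120:1)--(-60:1) (60:1)--(-120:1);}
\newcommand{\strandup}{\draw[ov] (180:1) .. controls (-.5,.8) and (.5,.8) .. (0:1);}
\newcommand{\stranddn}{\draw[ov] (180:1) .. controls (-.5,-.8) and (.5,-.8) .. (0:1);}
\newcommand{\vertexX}{\node[circle,draw,fill=white,inner sep=1pt] at (0,0) {\scriptsize$X$};}
\newcommand{\curveL}{\draw[st] (.4,-.9) .. controls (-.45,-.3) and (-.45,.3) .. (.4,.9);}
\newcommand{\curveR}{\draw[st] (-.4,-.9) .. controls (.45,-.3) and (.45,.3) .. (-.4,.9);}

\title{An elementary proof of the invariance of Khovanov homology of singular links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

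\section{Overview}

A \emph{crossing change} passes through a link with a double point, and Vassiliev theory \cite{Vassiliev,BirmanLin} assigns to that singular link the difference between the two sides.
For a singular link $L$ with a chosen double point, let $L_+$ and $L_-$ be its positive and negative resolutions.
An invariant $v=v^{(0)}$ of links extends to links with $r$ double points by the \emph{Vassiliev skein relation}
\begin{equation}\label{eq:skein}
v^{(r)}(L)=v^{(r-1)}(L_+)-v^{(r-1)}(L_-).
\end{equation}

Khovanov \cite{Khovanov} lifted the unnormalized Jones polynomial $\widetilde V$ to a bigraded homology theory, and Ito and Yoshida \cite{IY} lifted \eqref{eq:skein} to this theory with coefficients in $\F$.
They realized a crossing change by a chain map $\widehat\Phi$, the \emph{genus-$1$ map}, and replaced subtraction by the mapping cone.
This defines groups $\Kh^{i,j}(D;\F)$ for every singular link diagram $D$.
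The purpose of this paper is to give a simpler proof of their main result.

\begin{mainthm}[\cite{IY}]\label{main:inv}
Up to isomorphism, the groups $\Kh^{i,j}(D;\F)$ are unchanged by the Reidemeister moves and by the following moves, for all orientations:
\begin{enumerate}
\item[\upshape(IV)] a strand passes over or under a double point;
\item[\upshape(V)] a crossing, of either sign, passes through a double point.
\end{enumerate}
\[
\pict{\legs\strandup\fill[blue] (0,0) circle (.1);}
\ \overset{\mathrm{IV}}{\longleftrightarrow}\
\pict{\legs\stranddn\fill[blue] (0,0) circle (.1);}
\qquad\qquad
\pict{\curveL\fill[white] (0,-.55) circle (.14);\curveR\fill[blue] (0,.55) circle (.1);}
\ \overset{\mathrm{V}}{\longleftrightarrow}\
\pict{\curveR\fill[white] (0,.55) circle (.14);\curveL\fill[blue] (0,-.55) circle (.1);}
\]
Hence these groups are invariants of singular links.
\end{mainthm}

The other results of \cite{IY} come out along the way.

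\begin{mainthm}[\cite{IY}]\label{main:les}
For each double point of a singular link $L$ and each $j\in\mathbb Z$, there is an exact sequence
\[
\cdots\to\Kh^{i,j}(L_-;\F)\xrightarrow{\widehat\Phi}\Kh^{i,j}(L_+;\F)\to\Kh^{i,j}(L;\F)\to\Kh^{i+1,j}(L_-;\F)\to\cdots.
\]
\end{mainthm}

\begin{maincor}
If $L$ has $r$ double points, then $\sum_{i,j}(-1)^iq^j\dim\Kh^{i,j}(L;\F)=\widetilde V^{(r)}(L)$.
\end{maincor}

\begin{mainthm}[FI relation, \cite{IY}]\label{main:FI}
If a diagram of $L$ has a kink whose vertex is a double point, then $\Kh^{i,j}(L;\F)=0$ for all $i,j$.
\end{mainthm}

The difficulty lies in move IV, and two approaches to it are known.
The first is computational.
In \cite{IY}, the map $\widehat\Phi$ is compared with the Reidemeister maps on enhanced states, and the comparison is carried through zig-zags of cubes of complexes.
The sequel \cite{IY2} works with cobordisms and allows arbitrary coefficients.
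The second approach goes through spaces of morphisms.
Carter, Cooper, Khovanov and Krushkal \cite{CCKK} and Imori, Sano, Sato and Taniguchi \cite{ISST} identify crossing-change maps with classes in the homology of the Hopf link, and show that they respect the movie moves of immersed surfaces.
The maps of \cite{ISST} include $\widehat\Phi$, so invariance can be extracted by taking cones.
This route presupposes the homotopy category of tangle complexes \cite{BarNatan}, the invariance theorem in that category, and a duality computing its morphisms.
See also \cite{SW} for an earlier construction in Khovanov--Rozansky homology.

We need neither enhanced states nor a category of tangle complexes, and we do not assume the invariance of ordinary Khovanov homology.
A double point contributes a sequence of four terms.
In \cite{IY}, the strand moves in the direction that creates bigons in the two middle terms, where the crossing change takes place.
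We move it in the perpendicular direction, so that the bigons appear at the two ends and can simply be removed.
The two sides of move IV then become
\[
P\xrightarrow{f}W\xrightarrow{\Phi^\up}W\xrightarrow{g}P
\qquad\text{and}\qquad
P\xrightarrow{f}W\xrightarrow{\Phi^\dn}W\xrightarrow{g}P .
\]
The middle maps differ by a homotopy $h$, which is the local differential of $W$ with the strand on the other level.
But $f$ and $g$ do not depend on whether the strand runs over or under.
Therefore $hf=0$ and $gh=0$, and $\id+h$ is an isomorphism between the two complexes.

The Reidemeister II maps and the comparison of the two ends are those of Bar-Natan's version of the Kauffman trick \cite[Section~4.3]{BarNatan}.
The map $h$ is the dot-sliding homotopy of Hedden--Ni \cite{HN} and Batson--Seed \cite{BS}, and the four-term description of a double point appears in \cite{Yoshida}.
Our contribution is to combine them through the symmetry just described.
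Like \cite{IY}, we work over $\F$, and we do not reprove the more general results of \cite{IY2,CCKK,ISST}.

Sections~\ref{sec:review}, \ref{sec:change} and \ref{sec:sing} recall the definitions.
Main Theorem~\ref{main:inv} is proved in Section~\ref{sec:inv}, and the remaining statements in Section~\ref{sec:prop}.

\section{Review of Khovanov homology}\label{sec:review}

All vector spaces are over $\F$, which we drop from the notation.

\subsection{The TQFT}

Let $A=\F[x]/(x^2)$, with $\deg 1=1$ and $\deg x=-1$.
It is a Frobenius algebra with product $m$, unit $\eta$, and
\[
\Delta(1)=1\otimes x+x\otimes 1,\quad \Delta(x)=x\otimes x,\quad \varepsilon(1)=0,\quad\varepsilon(x)=1.
\]
To a finite set $\Gamma$ of disjoint circles in the plane, the associated TQFT assigns the tensor product $Z(\Gamma)$ of one copy of $A$ for each circle.
A \emph{saddle} reconnects two arcs and induces a map $s$ of degree $-1$, which is $m$ if two circles merge and $\Delta$ if one splits.
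The birth and death of a circle induce $\eta$ and $\varepsilon$, of degree $1$.
For $p\in\Gamma$, let $x_p$ be multiplication by $x$ on the circle through $p$.
We use four standard facts.
\begin{enumerate}[label=\upshape(Z\arabic*)]
\item\label{Z:comm} Operations performed in disjoint disks commute.
\item\label{Z:unit} We have $m\eta=\id$, $\varepsilon\Delta=\id$ and $\varepsilon\eta=0$, where $\eta$ and $\varepsilon$ act on one tensor factor.
\item\label{Z:tube} A saddle followed by the reverse saddle induces $x_p+x_q$, where $p$ and $q$ lie on the two arcs being reconnected.
\item\label{Z:exact} The sequence $0\to A\xrightarrow{\Delta}A\otimes A\xrightarrow{m}A\to0$ is exact.
\end{enumerate}
The first two express that $A$ is a commutative Frobenius algebra.
The third says that $m\Delta=0$ and that $\Delta m$ is multiplication by $x\otimes1+1\otimes x$.
The fourth follows by counting dimensions.

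\subsection{The Khovanov complex}

To each crossing of a diagram $D$, attach the sequence of its two smoothings, each labeled by a pair of integers:
\begin{equation}\label{eq:cross}
\underset{(0,0)}{\text{$0$-smoothing}}\xrightarrow{\ s\ }\underset{(1,1)}{\text{$1$-smoothing}}.
\end{equation}
A \emph{state} $\sigma$ chooses one term at every crossing, and so gives a set of circles $D_\sigma$.
Put $\Cb(D)=\bigoplus_\sigma Z(D_\sigma)$.
An element of degree $k$ in $Z(D_\sigma)$ has bidegree $(0,k)$ plus the sum of the chosen labels.
The differential $d$ is the sum of all the arrows, and has bidegree $(1,0)$.

Suppose $D$ is oriented, with $n_+$ positive and $n_-$ negative crossings.
The Khovanov complex $C(D)$ is $\Cb(D)$ with all bidegrees increased by
\begin{equation}\label{eq:shift}
(-n_-,\ n_+-2n_-).
\end{equation}
Its graded Euler characteristic is $\widetilde V(D)$ \cite{Khovanov}.

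\section{Crossing change}\label{sec:change}

\subsection{Total complexes}

Let $X_0\to\cdots\to X_n$, with $n\geq1$, be chain maps whose consecutive composites vanish.
The \emph{total complex} $\Tot(X_0\to\cdots\to X_n)$ is $\bigoplus X_k$, with differential the sum of the arrows and the differentials of the $X_k$.
The terms are shifted so that the arrows have bidegree $(1,0)$.
For $n=1$ this is a mapping cone.

\begin{lemma}\label{lem:tot}
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $0\to X_0\to\cdots\to X_n\to0$ is exact, the total complex is acyclic.
\item The homology of the total complex is unchanged if the first arrow is precomposed with a quasi-isomorphism $X_0'\to X_0$, or the last arrow is postcomposed with a quasi-isomorphism $X_n\to X_n'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the usual statement for a bounded double complex with exact rows.
Part (2) follows from the five lemma, since $X_0$ is a quotient complex and $X_n$ is a subcomplex.
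\end{proof}

\subsection{The genus-$1$ map}

Draw a crossing with both strands pointing upward.
Let $V$ be its oriented smoothing, which has two vertical arcs, and let $H$ be the other smoothing.
The sequence \eqref{eq:cross} is $H\to V$ for a negative crossing and $V\to H$ for a positive one.

Let $\Phi\colon V\to V$ be the composite of the saddles $V\to H\to V$.
By \ref{Z:tube},
\[
\Phi=x_p+x_q,
\]
where $p$ and $q$ may be taken on the two upper legs.
In $H$ these points lie on one arc, so $\Phi s=0$ and $s\Phi=0$ by \ref{Z:comm}.
Thus, if $D_-$ and $D_+$ differ only in the sign of this crossing, there is a chain map
\[
\widehat\Phi\colon C(D_-)\to C(D_+)
\]
which is $\Phi$ on the states choosing $V$ and zero on those choosing $H$.
It has bidegree $(0,0)$, and it is the genus-$1$ map of \cite[Section~3.2]{IY}.

\section{Khovanov homology of singular links}\label{sec:sing}

A \emph{vertex} of a singular diagram is a crossing or a double point.

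\begin{definition}\label{def:sing}
Attach \eqref{eq:cross} to each crossing of $D$, and attach to each double point the sequence
\begin{equation}\label{eq:double}
\underset{(-2,-2)}{H}\xrightarrow{\ s\ }\underset{(-1,-1)}{V}\xrightarrow{\ \Phi\ }\underset{(0,1)}{V}\xrightarrow{\ s\ }\underset{(1,2)}{H}.
\end{equation}
Define $\Cb(D)$ as before, a state now choosing one term at every vertex.
Let $C(D)$ be its shift by \eqref{eq:shift}, where $n_\pm$ count crossings only, and let $\Kh(D)$ be the homology of $C(D)$.
\end{definition}

The right half of \eqref{eq:double} is a positive crossing, normalized by \eqref{eq:shift}.
The left half is a normalized negative crossing, lowered by one in homological degree.
So for every double point we have
\begin{equation}\label{eq:cone}
C(D)=\operatorname{Cone}\bigl(\widehat\Phi\colon C(D_-)\to C(D_+)\bigr),
\end{equation}
where $D_\pm$ may still be singular.
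Expanding all the double points in this way gives the multiple mapping cone of \cite[Section~4.2]{IY}.
Thus Definition~\ref{def:sing} is the definition of Ito and Yoshida.

The complex $\Cb(D)$ needs no orientation, only a choice of the smoothing called $V$ at each double point.
It therefore remains defined when some vertices are smoothed.
By \ref{Z:comm}, saddles, births, deaths and the maps $x_p$, performed away from the vertices, are chain maps.
Sorting the states by their choices at given vertices presents $\Cb(D)$ as a total complex.
This is why double points outside the site of a move will play no role below.

\section{Invariance}\label{sec:inv}

Two diagrams represent the same singular link exactly when they are related by planar isotopies, Reidemeister moves and the moves IV and V \cite{Kauffman}; see \cite{BEHY} for the oriented versions.
So we have to check these moves.

Consider a disk with boundary points $1,\dots,6$, as in Figure~\ref{fig:disk}.
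All diagrams agree outside the disk, and we name them by what is inside.
Let $X$ be a vertex with legs $1,2,4,5$, and write its smoothings as the pairings $V=(15)(24)$ and $H=(12)(45)$.
If $X$ is a double point, we require these names to agree with \eqref{eq:double}.
Add a strand from $6$ to $3$ which runs entirely over, or entirely under, the rest.
We use the superscript $\up$ if it crosses legs $1,2$, and $\dn$ if it crosses legs $5,4$.

\begin{figure}[htbp]
\centering
\disk{\legs\strandup\vertexX}{X^\up}\quad
\disk{\legs\stranddn\vertexX}{X^\dn}\quad
\disk{\draw[st] (120:1) .. controls (-.15,-.15) and (.15,-.15) .. (60:1);
      \draw[st] (-120:1) .. controls (-.2,-.2) and (.2,-.2) .. (-60:1);
      \strandup}{H^\up}\quad
\disk{\draw[st] (120:1) to[bend left=20] (-120:1);
      \draw[st] (60:1) to[bend right=20] (-60:1);
      \draw[ov] (180:1)--(0:1);}{W}

\medskip
\disk{\draw[st] (120:1) to[bend right=55] (60:1);
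      \draw[st] (180:1)--(0:1);
      \draw[st] (-120:1) to[bend left=55] (-60:1);}{P}\quad
\disk{\draw[st] (180:1) to[bend right=55] (120:1);
      \draw[st] (60:1) to[bend right=55] (0:1);
      \draw[st] (-120:1) to[bend left=55] (-60:1);}{Y^\up}\quad
\disk{\draw[st] (120:1) to[bend right=55] (60:1);
      \draw[st] (0:1) to[bend right=55] (-60:1);
      \draw[st] (-120:1) to[bend right=55] (180:1);}{Y^\dn}
\caption{The diagrams in the disk, drawn for a strand running over.}
\label{fig:disk}
\end{figure}

\begin{proposition}\label{prop:slide}
Whether $X$ is a crossing or a double point, $\Cb(X^\up)$ and $\Cb(X^\dn)$ have isomorphic bigraded homology.
\end{proposition}

We first treat kinks and bigons.
For a diagram $E$, let $E^\circ$ be $E$ together with a small circle at the site of the move.

\begin{lemma}\label{lem:kink}
Let $D$ be obtained from $E$ by inserting a kink.
\begin{enumerate}[label=\upshape(\arabic*)]
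\item If the new vertex is a crossing and $D$ is oriented, then $\Kh(D)\cong\Kh(E)$.
\item If it is a double point whose smoothing $V$ closes the loop, then $\Cb(D)$ is acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
The smoothings of the vertex are $E$ and $E^\circ$.
By \ref{Z:exact}, the saddles between them form an exact sequence
\[
0\to\Cb(E)\xrightarrow{\Delta}\Cb(E^\circ)\xrightarrow{m}\Cb(E)\to0 .
\]
For a positive kink, $\Cb(D)=\Tot(m)$ is quasi-isomorphic to $\ker m$, which is $\Cb(E)$ shifted by $(0,-1)$.
For a negative kink, $\Cb(D)=\Tot(\Delta)$ is quasi-isomorphic to $\operatorname{coker}\Delta$, which is $\Cb(E)$ shifted by $(1,2)$.
These shifts are cancelled by \eqref{eq:shift}.
For a double point, the arrows in \eqref{eq:double} are $\Delta$, $\Delta m$, $m$.
This is the exact sequence above spliced with itself, so Lemma~\ref{lem:tot}(1) applies.
\end{proof}

Next, suppose a Reidemeister II move removes a bigon from $B$ and leaves $P$.
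Let $Y$ be obtained from $P$ by a saddle between the two arcs.
The states $00$ and $11$ of the bigon both give $Y$, and the two \emph{mixed} states give $P$ and $Y^\circ$.
Hence
\[
\Cb(B)=\Tot\Bigl(\Cb(Y)\xrightarrow{\ \alpha=(s,\Delta)\ }\Cb(P)\oplus\Cb(Y^\circ)\xrightarrow{\ \beta=s+m\ }\Cb(Y)\Bigr).
\]
Let $\iota=(\id,\eta s)$ map $\Cb(P)$ into the middle term.
Let $\pi=\id+s\varepsilon$ map the middle term to $\Cb(P)$, and extend it by zero on the outer terms.

\begin{lemma}\label{lem:bigon}
The maps $\iota\colon\Cb(P)\to\Cb(B)$ and $\pi\colon\Cb(B)\to\Cb(P)$ are quasi-isomorphisms, of bidegrees $(1,1)$ and $(-1,-1)$.
\end{lemma}
\begin{proof}
By \ref{Z:unit},
\[
\beta\iota=s+m\eta s=0,\qquad \pi\alpha=s+s\varepsilon\Delta=0,\qquad \pi\iota=\id .
\]
So $\iota$ and $\pi$ are chain maps, and it suffices to show that $\ker\pi$ is acyclic.
It is the total complex of $\Cb(Y)\xrightarrow{\alpha}K\xrightarrow{\beta}\Cb(Y)$, where $K$ is the kernel of $\pi$ in the middle term.
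Here $\alpha$ is injective because $\Delta$ is, and $\beta$ is surjective because it sends $(0,\eta y)\in K$ to $y$.
Since $\dim K=\dim\Cb(Y^\circ)=2\dim\Cb(Y)$, the sequence is exact.
The bidegrees are read off from the label $(1,1)$ of the mixed states.
\end{proof}

We return to Figure~\ref{fig:disk}.
The diagrams $V^\up$ and $V^\dn$ are planar isotopic, and we call them both $W$.
Each of $H^\up$ and $H^\dn$ has a bigon, whose removal gives $P=(12)(36)(45)$.
For either of them, composing with the saddle at $X$ gives chain maps
\[
f=s\iota\colon\Cb(P)\to\Cb(W),\qquad g=\pi s\colon\Cb(W)\to\Cb(P).
\]

\begin{lemma}\label{lem:sym}
The mixed states of $W$ are $Y^\up=(16)(23)(45)$ and $Y^\dn=(12)(34)(56)$.
The map $f$ is the sum of the saddles $P\to Y^\up$ and $P\to Y^\dn$.
The map $g$ is the sum of the reverse saddles, and vanishes on the other two states.
In particular, as linear maps, $f$ and $g$ are the same for $\up$ and $\dn$, and the same for a strand running over and a strand running under.
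\end{lemma}
\begin{proof}
The mixed states of $H^\up$ are $P$ and $(Y^\up)^\circ$, whichever level the strand is on.
The saddle at $X$ joins the arc $(45)$ to the lower side of the bigon.
In the state $P$ that side belongs to $(36)$, so the saddle gives $Y^\dn$.
In the state $(Y^\up)^\circ$ it belongs to the circle, so the saddle absorbs the circle and gives $Y^\up$.
Thus the components of $f$ are $s\colon P\to Y^\dn$ and $m\eta s=s\colon P\to Y^\up$.
Those of $g$ are $s\colon Y^\dn\to P$ and $s\varepsilon\Delta=s\colon Y^\up\to P$.
The case of $H^\dn$ is the reflection of this one, and reflection exchanges $Y^\up$ and $Y^\dn$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slide}]
Sort the states by their choice at $X$.
The terms $H$ occur only at the ends of the sequence, so Lemmas~\ref{lem:tot}(2) and~\ref{lem:bigon} allow us to replace $H^\up$ and $H^\dn$ by $P$.
The resulting shifts are the same on both sides.
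If $X$ is a crossing, then by Lemma~\ref{lem:sym} both sides become $\Tot(f)$ or both become $\Tot(g)$, and we are done.

If $X$ is a double point, the two sides become
\[
\Tot\Bigl(\Cb(P)\xrightarrow{f}\Cb(W)\xrightarrow{\Phi^\up}\Cb(W)\xrightarrow{g}\Cb(P)\Bigr)
\]
and the same complex with $\Phi^\dn$ in the middle.
In $X^\up$ the vertex lies below the strand, and in $X^\dn$ it lies above.
Hence
\[
\Phi^\up=x_4+x_5,\qquad\Phi^\dn=x_1+x_2 .
\]

Let $h\colon\Cb(W)\to\Cb(W)$ be the sum, over the two crossings in the disk, of the saddle from the $1$-smoothing back to the $0$-smoothing.
In $dh+hd$, terms involving two different vertices cancel by \ref{Z:comm}.
By \ref{Z:tube}, the left crossing contributes $x_1+x_5$ and the right crossing contributes $x_2+x_4$.
So
\begin{equation}\label{eq:homotopy}
dh+hd=\Phi^\up+\Phi^\dn .
\end{equation}

Now switch both crossings, so that the strand runs on the other level.
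The underlying space of $\Cb(W)$ is unchanged, and its differential becomes $d_0+h$, where $d_0$ comes from the vertices outside the disk.
By Lemma~\ref{lem:sym}, $f$ and $g$ are chain maps for this differential as well.
They commute with $d_0$, so
\begin{equation}\label{eq:vanish}
hf=0,\qquad gh=0 .
\end{equation}

Write elements of the two total complexes as $(a,u,v,b)$, and let $d^\up$ and $d^\dn$ be their differentials.
The map $G(a,u,v,b)=(a,u,v+hu,b)$ is its own inverse, and
\begin{align*}
Gd^\up(a,u,v,b)&=(da,\ du+fa,\ dv+\Phi^\up u+hdu+hfa,\ db+gv),\\
d^\dn G(a,u,v,b)&=(da,\ du+fa,\ dv+\Phi^\dn u+dhu,\ db+gv+ghu).
\end{align*}
These agree by \eqref{eq:homotopy} and \eqref{eq:vanish}.
Finally, $h$ has bidegree $(-1,-2)$, while the labels of the two copies of $V$ in \eqref{eq:double} differ by $(1,2)$.
So $G$ is an isomorphism of bigraded complexes.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:inv}]
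Move I is Lemma~\ref{lem:kink}(1).
Move II is Lemma~\ref{lem:bigon}, because the two new crossings change \eqref{eq:shift} by $(-1,-1)$.
The other moves preserve $n_\pm$, so for them we may compare either $C$ or $\Cb$.
Move III is Proposition~\ref{prop:slide} for a crossing.

\emph{Move IV.}
Proposition~\ref{prop:slide} carries a strand from legs $5,4$ to legs $1,2$ of a double point.
The only other case carries it from legs $1,5$ to legs $2,4$.
Listing the legs that the strand crosses in order, this case is the composite
\[
(1,5)\ \longrightarrow\ (1,5,4,4)\ \longrightarrow\ (1,1,2,4)\ \longrightarrow\ (2,4)
\]
of a move II, the first case, and another move II.

\emph{Move V.}
Let $D$ and $D'$ be the two sides, with double point $b$ and crossing $c$.
First let both strands point upward, and let $P$ consist of two vertical arcs, with points $p$ and $q$ on them.
If $c$ is positive, then $D_+$ and $D'_+$ are the same full twist $T$, while $D_-$ and $D'_-$ have bigons.
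By \eqref{eq:cone} and Lemmas~\ref{lem:tot}(2) and~\ref{lem:bigon}, each side has the homology of the cone of its map
\[
\widehat\Phi\iota\colon C(P)\to C(T).
\]
The map $\iota$ has one component in the state $(V,V)$, namely the identity, and one in the state $(H,H)$, which $\widehat\Phi$ kills.
So on both sides $\widehat\Phi\iota$ is $x_p+x_q$ into the state $(V,V)$ of $T$, and the cones coincide.
If $c$ is negative, then $D_-=D'_-$ and we use $\pi\widehat\Phi$ instead.
On both sides it is $x_p+x_q$ on the state $(V,V)$ and zero on the other states.

Now let the strands point in opposite directions.
Then the smoothing $V$ at $b$ joins the two legs leading to $c$.
One smoothing of $c$ makes a kink at $b$, whose complex is acyclic by Lemma~\ref{lem:kink}(2).
The other leaves $b$ alone.
This second smoothing has the same label in $D$ and $D'$, and gives the same diagram with the same $V$.
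So both sides have the homology of the same complex.
\end{proof}

\section{Properties of the invariant}\label{sec:prop}

\subsection{The categorified skein relation}

\begin{proof}[Proof of Main Theorem~\ref{main:les} and its Corollary]
The sequence is the long exact sequence of the cone \eqref{eq:cone}.
It shows that the graded Euler characteristic satisfies \eqref{eq:skein}.
This characteristic equals $\widetilde V$ on ordinary links, so it equals $\widetilde V^{(r)}$ by induction on $r$.
\end{proof}

\subsection{The FI relation}

\begin{proof}[Proof of Main Theorem~\ref{main:FI}]
The loop of a kink runs from an outgoing leg to the adjacent incoming leg, so the oriented smoothing closes it.
Lemma~\ref{lem:kink}(2) then shows that the complex is acyclic.
\end{proof}

\end{document}
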